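\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[square]{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[2]{\{#1\,:\,#2\}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\PAS}{\mathrm{PA}^*}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\rel}[1]{\mathrm{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bounds on the Automata Size and the Complexity\\
of Presburger Arithmetic with Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Presburger arithmetic remains decidable when the Kleene star is added as a
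logical operator. So far, the cost of this operator has been known only for
existential formulas. We determine it for the full logic. Stars of arity at
most two can be nested freely, and the minimal automaton still has triple
exponential size. Each nesting level of stars of higher arity costs exactly
one more exponential, both in the automata size and in the complexity of the
decision problem. In particular, the logic is \Tower-complete. The hardness
does not need quantifiers: emptiness of regular expressions with complement is
\Tower-complete over three commuting letters, whereas it is elementary over
two.
\end{abstract}

\section{Introduction}

Presburger arithmetic (PA), the first-order theory of $(\Z,<,+)$, defines
exactly the semilinear sets \citep{GS66}. These are also the sets generated
from finite sets by union, sum, and Kleene star, where the star of a set
consists of all finite sums of its elements. One class of sets is therefore
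closed under both the logical and the rational operations \citep{ES69}. Both
kinds are used in verification. For instance, if one pass through a loop adds
an arbitrary vector from $X$ to the counters, then the loop as a whole adds a
vector from $X^*$.

The cost of the logical operations is well understood. Building on
\citet{FR74} and \citet{FeR79}, \citet{Ber80} showed that PA is complete for
double exponential alternating time with linearly many alternations. The
automata-based decision procedure, which goes back to \citet{Bue60}, may seem
to lose an exponential at each quantifier alternation. \citet{Kla08} proved
that it does not: the minimal automaton for a formula has at most triple
exponential size, and this bound is tight. The automaton can also be built in
triple exponential time \citep{DH10}, and so can a semilinear representation
\citep{CHM22}.

For arbitrary regular languages the situation is different. Emptiness of
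regular expressions with complement is non-elementary over two letters
\citep{Sto74}, although it is elementary over one letter \citep{Ran74}.
Together with the results on PA, this suggests that commutativity keeps the
automata small, and that any combination of the operations on semilinear sets
can be evaluated at elementary cost.

The logic in which to ask this question is PA with a star operator, $\PAS$.
\citet{PK08} introduced the operator to reason about multisets and obtained an
NP bound for a fragment without nested stars. \citet{HZ19} showed that the
existential fragment is NEXP-complete, and NP-complete for every fixed star
height. The full logic is decidable by the closure properties above. To our
knowledge, neither an elementary upper bound nor a lower bound beyond Berman's
was known for it.

In this paper, we answer the question and locate the point at which the
elementary bounds fail. Let the \emph{height} of a formula be the nesting
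depth of its stars of arity at least three, and let $\exp_k$ be the $k$-fold
exponential function. We prove that the minimal deterministic automaton for a
formula of length $n$ and height $h$ has at most
\[
  \exp_{h+3}(O(n))
\]
states. For $h=0$, this extends Klaedtke's bound to formulas with arbitrarily
nested unary and binary stars. We show that the bound is tight for every $h$,
even for nondeterministic automata, one free variable, and ternary stars. The
sentences of height $h$ are complete for $(h+2)$-fold exponential alternating
time with polynomially many alternations, and $\PAS$ is \Tower-complete.

We then remove the logic from the lower bound. Emptiness of regular
expressions with complement over $d$ commuting letters is elementary for
$d\le2$ and \Tower-complete for $d\ge3$. Thus Rangel's theorem extends to two
commuting letters, and from three letters on the problem is non-elementary, as
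it is for words.

The threshold has a geometric reason. A cone in the plane has at most two
extreme rays, but the cone over $A$ points of a parabola has $A$ of them. A
single ternary star produces all these rays at once, and from them we define
divisibility by each of $1,\dots,A$. The Chinese remainder argument of
\citet{FR74} then gives an exponentially longer parabola, and the process can
be repeated. The least common multiple of many coefficients was identified as
the obstacle to an elementary upper bound by \citet{CHM21}, in the different
setting of counting quantifiers. Our upper bounds follow Klaedtke's approach of
bounding automata by the parameters of quantifier-free descriptions.

The paper is organized as follows. After the definitions in~\S\ref{PRELIM}, we
prove the upper bound on the automata size in~\S\ref{BOUND} and the matching
lower bound in~\S\ref{WORST}. We treat the decision problem in~\S\ref{DEC} and
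commutative expressions in~\S\ref{EXPR}, and we conclude in~\S\ref{CONCL}.

\section{Preliminaries}\label{PRELIM}

We write $\norm{x}$ for the maximum norm. Intervals consist of integers. For
$X,Y\subseteq\Z^d$, let $X+Y:=\set{x+y}{x\in X,\ y\in Y}$, and let $X^*$ be
the set of finite sums of elements of $X$, including the empty sum $0$. We
often identify a vector with its singleton. Let $\exp_0(x):=x$ and
$\exp_{k+1}(x):=2^{\exp_k(x)}$. Induction on $k$ shows that
\begin{equation}\label{eq:exp}
  \exp_k(x+1)\ge\exp_k(x)^2\qquad\text{for $k\ge2$ and $x\ge0$.}
\end{equation}

\subsection{Presburger Arithmetic with Stars}

The atomic formulas of $\PAS$ are linear equations, linear inequations, and
divisibility of a linear term by a constant. Formulas are built with
$\neg,\wedge,\vee,\rightarrow,\leftrightarrow$, quantifiers over $\Z$, and the
following rule. If $\bar x$ and $\bar y$ are $d$-tuples of distinct variables
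and all free variables of $\varphi$ occur in $\bar y$, then
\[
  \bar x\in\set{\bar y}{\varphi}^*
\]
is a formula with the free variables $\bar x$. It defines $\sem{\varphi}^*$,
where $\sem{\varphi}\subseteq\Z^d$ is the set defined by $\varphi$. We call
$d$ the \emph{arity} of the star. A star has no parameters, since
$\{(1,a)\}^*$ with a parameter $a$ would define multiplication.

The \emph{height} of a formula is the largest number of stars of arity at
least three on a branch of its syntax tree. Its \emph{length} is the number of
its symbols, with integers written in binary. Our lower bounds need only the
constants $0$ and $1$, so they hold for unary notation too.

\subsection{Commutative Expressions}

An \emph{expression over $d$ letters} is built from the unit vectors
$e_1,\dots,e_d$ by union, sum, star, and complement with respect to $\N^d$. It
denotes a subset of $\N^d$. These are the regular expressions with complement,
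interpreted in the free commutative monoid. Intersection, difference,
$\emptyset$, and finite sets are used as abbreviations. For fixed $d$, a
vector $v$ has an expression of size $O(1+\norm{v})$.

\subsection{Automata and Complexity Classes}

We encode integers as in \citep{Kla08}. Fix a base $\varrho\ge2$. A word
$b_k\dots b_0$ over $\{0,\dots,\varrho-1\}$ encodes $\sum_{i<k}b_i\varrho^i$ if
$b_k=0$, and this sum minus $\varrho^k$ otherwise. Tuples are written on
parallel tracks. An automaton \emph{represents} $X\subseteq\Z^d$ if it accepts
exactly the encodings of the elements of $X$. DWA stands for deterministic
word automaton.

Let $\mathcal A_h$ be the class of problems that an alternating Turing machine
decides in time $\exp_{h+2}(n^{O(1)})$ with $n^{O(1)}$ alternations. PA is
complete for $\mathcal A_0$, which is contained in double exponential space.
The class \Tower{} consists of the problems decidable in time $\exp_{e(n)}(1)$
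for some elementary function $e$. Completeness for it refers to elementary
many-one reductions, and a \Tower-hard problem is not elementary \citep{Sch16}.

\section{An Upper Bound on the Automata Size}\label{BOUND}

We measure a set by a single parameter and determine how each operator changes
it.

\begin{definition}
Let $\tau\ge3$ be an integer. A set $X\subseteq\Z^d$ is \emph{$\tau$-simple} if
it is a Boolean combination of
\begin{enumerate}[(i)]
\item inequations $t(x)<c$, where $t$ comes from a set of at most $\tau$
  homogeneous linear forms, and $c$ and the coefficients of $t$ are integers
  of absolute value at most $2^\tau$, and
\item residue classes $a+m\Z^d$, for one modulus $m\le2^\tau$.
\end{enumerate}
\end{definition}

The size of the Boolean combination is not restricted. Permuting variables or
adding unused ones preserves $\tau$-simplicity. Any Boolean combination of two
$\tau$-simple sets is $2\tau$-simple. The next lemma is Klaedtke's bound for
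quantifier-free formulas \citep[\S3.4]{Kla08}.

\begin{lemma}\label{lem:dwa}
A $\tau$-simple subset of $\Z^d$ with $d\le\tau$ is represented by a DWA with
at most $2^{4\tau^2}$ states.
\end{lemma}
\begin{proof}
Let $\ell:=d2^\tau+1$. The DWA stores the tuple read so far modulo $m$, and the
value of each form truncated to $[-\ell,\ell]$. A letter $b$ after the first
changes the value $q$ of $t$ to $\varrho q+t(b)$, where
$|t(b)|<(\varrho-1)\ell$. So a value that is at least $\ell$, or at most
$-\ell$, remains so. There are at most
$1+(2\ell+1)^\tau m^d\le2^{4\tau^2}$ states.
\end{proof}

\subsection{Eliminating a Quantifier}

For quantifiers, a coarse analysis of the method of \citet{Coo72} is enough.

\begin{lemma}\label{lem:proj}
If $X\subseteq\Z^d\times\Z$ is $\tau$-simple, then its projection to $\Z^d$ is
$\tau^3$-simple. For every $x$ in the projection there is a $y$ with
$(x,y)\in X$ and $|y|\le2^{\tau^3}(d\norm{x}+1)$.
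\end{lemma}
\begin{proof}
Let $B:=2^\tau$, and let $k\le B^\tau$ be the product of the absolute values of
the nonzero coefficients of $y$ in the forms. The set
$X':=\set{(x,ky)}{(x,y)\in X}$ has the same projection as $X$. It is a Boolean
combination of residue classes modulo $km$, the given inequations without $y$,
and inequations $y-s_i(x)<c$. There is one form $s_i$ for each given form that
contains $y$. Its coefficients are bounded by $kB$, and $|c|\le kB+1$.

Fix $x$. On each interval cut out by the thresholds $s_i(x)+c$, membership of
$(x,y)$ in $X'$ depends only on $y$ modulo $km$. So if there is a witness $y$,
there is one of the form $s_i(x)+j$ with $|j|\le kB+1+km$. If no form contains
$y$, this holds with the zero form as $s_i$. Hence the projection is the union
of the sets $\set{x}{(x,s_i(x)+j)\in X'}$. These use the modulus $km$ and at
most $\tau^2$ forms, namely the differences of the $s_i$ and the given forms
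without $y$. All numbers involved are bounded by $4kB\le2^{\tau^3}$. Both
claims follow.
\end{proof}

\subsection{Eliminating a Star}

In this subsection and the next, a number or vector is \emph{small} if its
norm is at most $2^{\pi(d)\tau}$, where $\pi$ is a polynomial that does not
depend on the set under consideration. We enlarge $\pi$ a fixed number of
times without mention. There is only a small number of small vectors in
$\Z^d$. Sums of a small number of small numbers are small, and so are
determinants of order at most $d$ with small entries.

The following two lemmas use standard arguments on semilinear sets; compare
\citep{GaS78,KT10,CH16}. We give the proofs because we need bounds that do not
depend on the number of inequations.

\begin{lemma}\label{lem:gen}
Let $V\subseteq\Z^d$ be a set of small vectors. Every $x\in V^*$ can be written
as $\sum_{v\in V}\lambda_vv$ with $\lambda_v\in\N$ such that $\lambda_v$ is
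small for all $v$ outside a linearly independent set $P\subseteq V$. Moreover,
all $\lambda_v$ are at most $K(1+\norm{x})$ for a small $K$.
\end{lemma}
\begin{proof}
By Cramer's rule there is a small $D$ such that every linearly dependent subset
of $V$ has a nontrivial integer dependency with coefficients bounded by $D$.
Order $\Z^V$ by the sum of the entries, and lexicographically in case of a tie.
This order is invariant under translation and well-orders $\N^V$. Take the
least $\lambda\in\N^V$ that represents $x$, and let
$P:=\set{v}{\lambda_v\ge D}$. If $P$ had a dependency $\alpha$ as above, then
$\lambda+\alpha$ and $\lambda-\alpha$ would both lie in $\N^V$ and represent
$x$, and one of them would be less than $\lambda$. So $P$ is linearly
independent. Cramer's rule now bounds the $\lambda_v$ with $v\in P$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $X\subseteq\Z^d$ be $\tau$-simple.
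\begin{enumerate}[(a)]
\item There are a small vector $b$ and a set $V$ of small vectors with
  $b+V^*\subseteq X^*\subseteq V^*$.
\item $X^*$ is a union of sets $c+P^*$, where $c$ is small and $P$ is a
  linearly independent set of small vectors.
\item $X^*$ is $\tau'$-simple for a small $\tau'$.
\item There is a small $K$ such that every $x\in X^*$ equals
  $\sum_{i=1}^k\lambda_iv_i$ with $v_i\in X$, $\lambda_i\in\N$,
  $\lambda_i,\norm{v_i}\le N$, and $k\le(d+1)\log_2(3N^2)$, where
  $N:=K(1+\norm{x})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $X$ is a union of sets $Q\cap(a+m\Z^d)$, where $Q$ is a polyhedron
inside an orthant, defined by inequations with small integer data. By Cramer's
rule, the vertices of $Q$ are small and its recession cone is generated by
small vectors from $m\Z^d$. By Carath\'eodory's theorem, a point
$x\in Q\cap(a+m\Z^d)$ is a convex combination of vertices plus
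$\sum_{i\le d}\mu_ip_i$, with reals $\mu_i\ge0$ and such generators $p_i$
(possibly zero). The point $x-\sum_i\lfloor\mu_i\rfloor p_i$ is small and also
lies in $Q\cap(a+m\Z^d)$. Thus
\[
  X=\bigcup_{j\in J}(b_j+P_j^*),
\]
where all vectors are small and $|P_j|\le d$. After removing repetitions, $|J|$
is small. For $I\subseteq J$, let $b_I:=\sum_{j\in I}b_j$ and
$V_I:=\bigcup_{j\in I}(\{b_j\}\cup P_j)$. Sorting sums by the components that
they use gives
\[
  X^*=\bigcup_{I\subseteq J}(b_I+V_I^*).
\]
Claim~(a) holds with $b_J$ and $V_J$, and (b) follows by applying
Lemma~\ref{lem:gen} to each $V_I$.

For~(c), consider a set $c+P^*$ from~(b). Complete $P$ by unit vectors to the
columns of an invertible matrix $U$, and let $\Delta:=|\det U|$. Then
$x\in c+P^*$ iff the coordinates of $\Delta U^{-1}(x-c)$ that belong to $P$ are
nonnegative multiples of $\Delta$ and the others are zero. So there is a small
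$K'$ such that $X^*$ is a Boolean combination of inequations and congruences in
which all numbers are bounded by $K'$. There are at most $(2K'+1)^d$ forms, and
$K'!\le2^{K'^2}$ is a common modulus.

For~(d), let $x=b_I+\sum_{v\in V_I}\lambda_vv$ with coefficients bounded as in
Lemma~\ref{lem:gen}. If $v$ lies in some $P_j$ with $j\in I$, add $\lambda_vv$
to the summand $b_j$ of $b_I$, for one such $j$. Every other $v$ lies in $X$.
Thus, for a suitable small $K$, the vector $x$ is a sum of at most $N$ elements
of $X$ of norm at most $N$. We now use the argument of \citet{ES06}. Choose
such a sum with the least number $k$ of distinct summands. The pair of
cardinality and sum of a subset of these $k$ vectors takes at most
$(3N^2)^{d+1}$ values. If $2^k$ is larger, then two disjoint nonempty subsets
have the same cardinality and sum. Replacing the first by the second as often
as possible makes one of the vectors disappear, contradicting the choice of $k$.
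\end{proof}

\subsection{Stars of Arity Two}

Lemma~\ref{lem:star}(c) allows $\tau$ to grow exponentially. In the plane it
grows only by a constant factor.

\begin{lemma}\label{lem:plane}
If $d\le2$ and $X\subseteq\Z^d$ is $\tau$-simple, then $X^*$ is
$O(\tau)$-simple.
\end{lemma}
\begin{proof}
The case $d=1$ follows by considering $X\times\{0\}$, so let $d=2$. Small now
means $2^{O(\tau)}$. Take $b$ and $V$ from Lemma~\ref{lem:star}(a). Let $G$ be
the group and $C$ the real cone generated by $V$. Then
$X^*\subseteq G\cap C$. The cone $C$ is defined by inequations $t(x)\ge0$,
where $t$ ranges over a set $H$ of at most four small integer forms, each with
coprime coefficients. We treat separately the points far from the boundary of
$C$ and those near it.

\medskip\noindent
\textbf{Step 1: the interior.}
Every $x\in G\cap C$ is a nonnegative real combination of at most two vectors
of $V$. Rounding the coefficients down gives $x\in r+V^*$ for a small $r\in G$.
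By Lemma~\ref{lem:gen} for $V\cup-V$, the vector $r$ is an integer combination
of $V$ with coefficients bounded by a small $\kappa\in\N$ that does not depend
on $x$. Hence the small vector $b':=b+\kappa\sum_{v\in V}v\in G$ satisfies
$b'+(G\cap C)\subseteq X^*$.

Choose a small $\theta\ge1$ with $\theta\ge t(b')$ for all $t\in H$. In the
region where $t(x)\ge\theta$ for all $t\in H$, the sets $X^*$ and $G$ agree. If
this region is nonempty, then $C$ has an interior point, so $V$ contains two
linearly independent vectors. Then $G$ is a union of residue classes modulo
their determinant, which is small. Thus the part of $X^*$ in this region is
$O(\tau)$-simple.

\medskip\noindent
\textbf{Step 2: the strips.}
The rest of $X^*$ lies in the strips $0\le t(x)<\theta$ with $t\in H$. As
$|H|\le4$, it suffices to treat one strip $S$. A unimodular change of
coordinates with small entries changes the simplicity parameter by a constant
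factor. So we may assume that $t(x_1,x_2)=x_2$. We show that there are small
$R,m'\ge1$ such that
\begin{equation}\label{eq:period}
  x\in X^*\cap S\text{ and }|x_1|>R\quad\Longrightarrow\quad
  x\pm(m',0)\in X^*.
\end{equation}
Then $X^*\cap S$ can be described with the forms $x_1,x_2$, small constants,
and the modulus $m'$, which finishes the proof.

The set $X$ itself has property~\eqref{eq:period}, with its modulus $m$ and a
small threshold $R_0\ge m$. Indeed, far out in $S$, a shift by $(\pm m,0)$
changes the truth value of none of its inequations.

\smallskip\noindent
\emph{Case 1: $X$ has no nonzero point with $x_2=0$.}
Every $x\in X^*\cap S$ is then a sum of fewer than $\theta$ points of
$X\cap S$. If $|x_1|>\theta R_0$, the first coordinate of some summand exceeds
$R_0$ in absolute value. Shifting this summand proves~\eqref{eq:period} with
$m'=m$.

\smallskip\noindent
\emph{Case 2: $X$ contains a point $(\mu,0)$ with $\mu\ne0$.}
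By shifting it toward the origin, we may assume that $|\mu|\le R_0$. The set
$X^*$ is closed under adding $(\mu,0)$, so we only have to consider
subtraction. Let $x\in X^*\cap S$. By Lemma~\ref{lem:star}(b),
$x=c+\sum_{p\in P}\lambda_pp$, where $c+P^*\subseteq X^*$, $|P|\le2$, and all
vectors are small. The second coordinates of $c$ and of all $p\in P$ are
nonnegative, since $X^*$ lies in the half-plane $x_2\ge0$. Hence
$\lambda_p<\theta$ whenever $p_2>0$. So if $|x_1|$ exceeds a suitable small
$R$, there is a $p=(\nu,0)\in P$ with $\nu\ne0$ and $\lambda_p\ge|\mu|$. Both
points $x\pm|\mu|p$ lie in $X^*$, and one of them is $x-|\nu|(\mu,0)$. Adding
$(\mu,0)$ to it $|\nu|-1$ times gives $x-(\mu,0)\in X^*$. This
proves~\eqref{eq:period} with $m'=|\mu|$.
\end{proof}

\subsection{Main Result}

\begin{theorem}\label{thm:upper}
There is a constant $c$ such that every formula of length $n$ and height $h$
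defines an $\exp_{h+2}(cn)$-simple set. The minimal DWA for this set has at
most $\exp_{h+3}(cn+2)$ states.
\end{theorem}
\begin{proof}
We use induction on the formula, with $c$ sufficiently large. An atomic formula
defines an $O(n)$-simple set. Suppose that the outermost operator is a
connective, a quantifier, or a star of arity at most two. Its arguments define
$\tau$-simple sets for $\tau:=\exp_{h+2}(c(n-1))$. By Lemmas~\ref{lem:proj}
and~\ref{lem:plane}, the result is $\tau^{2^c}$-simple, and
$\tau^{2^c}\le\exp_{h+2}(cn)$ by~\eqref{eq:exp}.

Suppose that it is a star of arity $d\ge3$. Its argument has length at most
$n-d$ and height $h-1$, so it defines a $\tau$-simple set for
$\tau:=\exp_{h+1}(c(n-d))$. By Lemma~\ref{lem:star}(c), the result is
$2^{\pi(d)\tau}$-simple, and
$\pi(d)\tau\le\tau^{2^{cd}}\le\exp_{h+1}(cn)$.

The bound on the DWA follows from Lemma~\ref{lem:dwa} and~\eqref{eq:exp}.
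\end{proof}

\section{A Worst Case Example}\label{WORST}

We show that no exponential in Theorem~\ref{thm:upper} can be saved. In this
section all variables range over $\N$, which we enforce by conjuncts $x\ge0$.
For $A\ge1$, let
\[
  M_A:=\set{(a,y,ay)}{0\le a\le A,\ y\in\N}
  \qquad\text{and}\qquad
  \Lambda_A:=\lcm(1,\dots,A),
\]
and let $A^+$ be the largest integer whose square is less than $\Lambda_A$. We
have $\Lambda_A\ge2^A$ for $A\ge7$ \citep{Nai82}. So for integers $k\ge3$,
\begin{equation}\label{eq:grow}
  A\ge4k\quad\Longrightarrow\quad A^+\ge2^{2k}-1\ge4\cdot2^k.
\end{equation}
A \emph{fixed formula} is a first-order formula with one additional relation
symbol that does not depend on the numbers under consideration.

We use a standard abbreviation technique \citep{FR74,FeR79}: in a fixed formula
the additional symbol $S$ needs to occur only once. To achieve this, pass to
prenex form, replace the atoms $S(\bar t_i)$ by $b_i=1$ with new innermost
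existential variables $b_i$, and add the conjunct
\[
  \forall\bar y\,\forall b\,\Bigl(\bigvee_i(\bar y=\bar t_i\wedge b=b_i)
  \rightarrow\bigl(b=1\leftrightarrow S(\bar y)\bigr)\Bigr).
\]
As bound variables can be reused, substituting a formula for $S$ then increases
its length only by an additive constant.

The first lemma recalls the two constructions of \citet{FR74}.

\begin{lemma}\label{lem:FR}
\begin{enumerate}[(a)]
\item For $A=2^{2^n}-1$, a star-free formula of length $O(n+1)$ defines $M_A$.
\item Fixed formulas define from $M_A$ the set of multiples of $\Lambda_A$, the
  number $A^+$, and the relation $\set{(x,y,xy)}{x,y\le A^+}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The relation $M_1$ is definable. The numbers $a\le(A+1)^2-1$ are exactly
those of the form $b^2+b'+b''$ with $b,b',b''\le A$, and then
$ay=b(by)+b'y+b''y$. So a fixed formula defines $M_{(A+1)^2-1}$ from $M_A$. We
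apply it $n$ times.

(b) The number $A$ is the largest $a$ with $M_A(a,0,0)$. For $1\le a\le A$, the
formula
\[
  \rel{Rem}(x,a,r):=r<a\wedge\exists y\,\exists z\,(M_A(a,y,z)\wedge x=z+r)
\]
says that $r=x\bmod a$. The multiples of $\Lambda_A$ are the $x$ with
$\rel{Rem}(x,a,0)$ for all $a\in[1,A]$, and $\Lambda_A$ is the least positive
one. For $x,y,z<\Lambda_A$, the formula
\[
  \forall a\in[1,A]\ \exists r,s,w\,\bigl(\rel{Rem}(x,a,r)\wedge M_A(r,y,w)
  \wedge\rel{Rem}(w,a,s)\wedge\rel{Rem}(z,a,s)\bigr)
\]
says that $z=xy\bmod\Lambda_A$. Finally, $A^+$ is the least $x$ with
$(x^2\bmod\Lambda_A)+2x+1\ge\Lambda_A$, and $xy\bmod\Lambda_A=xy$ for
$x,y\le A^+$.
\end{proof}

Part~(b) cannot be iterated in PA. It starts from a multiplication in which one
factor is unbounded and returns one in which both are bounded. A ternary star
removes the bound on one factor again. For $o\ge1$, define the
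\emph{parabola} and the \emph{fan}
\begin{align*}
  \Pi_{o,A}&:=\set{(1,o+a,o+a^2)}{0\le a\le A},\\
  F_{o,A}&:=\set{(m,mq)}{m\in\N,\ o\le q\le o+A}.
\end{align*}
The offset $o$ is needed only in~\S\ref{EXPR}.

\begin{lemma}\label{lem:fan}
Let $\Pi:=\Pi_{o,A}$, and let $\Pi_0$ and $\Pi_1$ consist of its points with
even and odd second coordinate, respectively. For $m,x\in\N$, the following are
equivalent.
\begin{enumerate}[(i)]
\item $(m,x)\in F_{o,A}$.
\item There is a $z$ with $(m,x,z)\in\Pi_0^*\cup\Pi_1^*$ such that
  $(m,x,z')\notin\Pi^*$ for all $z'<z$.
\item There is a $z$ with $(m,x,z)\in\Pi^*$ such that $z_1+z_2>2z$ whenever
  $(m,x-1,z_1)$ and $(m,x+1,z_2)$ lie in $\Pi^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(q):=o+(q-o)^2$. We have $(m,x,z)\in\Pi^*$ iff $x=q_1+\dots+q_m$ and
$z=f(q_1)+\dots+f(q_m)$ for some $q_i\in[o,o+A]$. All three statements are
false unless $x\in[mo,m(o+A)]$, and all are true for $m=x=0$. So let $m\ge1$,
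let $x$ lie in this interval, and write $x=mq+r$ with $0\le r<m$. Statement~(i)
says that $r=0$.

If $q_i+2\le q_j$, then replacing $q_i,q_j$ by $q_i+1,q_j-1$ strictly decreases
$z$. Therefore the least possible $z$, which we call $g(x)$, is attained only
by $m-r$ copies of $q$ and $r$ copies of $q+1$. These all have the same parity
iff $r=0$. Hence (i) and~(ii) are equivalent.

Moreover, $g(x+1)-g(x)=f(q+1)-f(q)$ if $x<m(o+A)$. For $r\ne0$ we get
$g(x-1)+g(x+1)=2g(x)$, so (iii) is false. For $r=0$, either one of $x\pm1$ lies
outside the interval or $g(x-1)+g(x+1)=2g(x)+2$. In both cases (iii) holds with
$z=g(x)$.
\end{proof}

\begin{lemma}\label{lem:mult}
A fixed formula defines $M_A$ from $F_{o,A}$.
\end{lemma}
\begin{proof}
Let $F:=F_{o,A}$. The numbers $o$ and $o+A$ are the least and the greatest $q$
with $F(1,q)$. We claim that for $q\in[o,o+A]$ and $m>A$,
\begin{equation}\label{eq:link}
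  x=mq\quad\Longleftrightarrow\quad F(m,x)\wedge F(m+1,x+q).
\end{equation}
The direction from left to right is clear. Conversely, let $x=mq_1$ and
$x+q=(m+1)q_2$ with $q_1,q_2\in[o,o+A]$. Then
$m|q_2-q_1|=|q-q_2|\le A<m$, so $q_1=q_2=q$.

For $a\le A$ and $m:=A+1$, we have $z=ay$ iff
\begin{equation}\label{eq:four}
  z+(y+m)o+m(o+a)=(y+m)(o+a)+mo.
\end{equation}
Each of the four products is defined by~\eqref{eq:link}.
\end{proof}

\begin{lemma}\label{lem:iter}
For $n\ge2$ and $h\ge0$, one can construct in time polynomial in $n+h$ a
formula of length $O(n+h)$ that defines $M_A$ for some $A\ge4\exp_{h+2}(n)$. It
has exactly $h$ stars, all of arity three.
\end{lemma}
\begin{proof}
For $h=0$, use Lemma~\ref{lem:FR}(a) with $n+1$. Given a formula for $M_A$, we
define $\Pi_{1,A^+}$ by Lemma~\ref{lem:FR}(b) and apply a star. By
Lemma~\ref{lem:fan}(iii) and Lemma~\ref{lem:mult}, a fixed formula defines
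$M_{A^+}$ from $\Pi_{1,A^+}^*$. This step adds one star and a constant number of
symbols. The bound on $A$ follows from~\eqref{eq:grow}.
\end{proof}

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ and all $h\ge0$, there is a formula of length
$O(n+h)$ with one free variable and $h$ stars, all of arity three, for which
every nondeterministic automaton has at least $\exp_{h+3}(n)$ states.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:iter} and~\ref{lem:FR}(b), such a formula defines the
nonnegative multiples of $\Lambda_A$, where $A\ge4\exp_{h+2}(n)$. Let $\Lambda'$
be the largest divisor of $\Lambda_A$ that is coprime to $\varrho$. Every prime
power that divides $\Lambda_A$ is at most $A$. So
$\Lambda'\ge2^A/A^\varrho\ge2^{A/4}\ge\exp_{h+3}(n)$, if $n$ is large in terms
of $\varrho$.

Choose $\ell$ with $\varrho^\ell\ge\Lambda_A$. For $0\le i<\Lambda'$, let $u_i$
be an encoding of $i$, and let $v_i$ be a word of length $\ell$ such that
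$u_iv_i$ encodes a multiple of $\Lambda_A$. Fix an accepting run on each
$u_iv_i$. If the runs for $i$ and $j$ are in the same state after $u_i$ and
$u_j$, then $u_iv_j$ is accepted. Then $\Lambda_A$ divides $(i-j)\varrho^\ell$,
which forces $i=j$. Hence there are at least $\Lambda'$ states.
\end{proof}

\section{The Decision Problem}\label{DEC}

The preceding results also determine the complexity of $\PAS$. For the lower
bound we need the usual encoding of computations in bounded arithmetic, in the
manner of \citet{FR74} and \citet{Ber80}. On a finite interval, $+$ and
$\times$ are ternary relations.

\begin{lemma}\label{lem:tm}
Fix an alternating one-tape Turing machine. From a word $w$ and a number $k$ in
unary, one can compute in polynomial time a first-order sentence $\sigma$ with
the following property. If all computations on $w$ halt within $t$ steps and
have at most $k$ alternations, and if $N\ge2^{(t+|w|+2)^2}$, then
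$([0,N],<,+,\times)\models\sigma$ iff $w$ is accepted.
\end{lemma}
\begin{proof}
One first-order formula defines the relation ``bit $i$ of $x$ is $1$'' in all
the structures $([0,N],<,+,\times)$; see \citep{Ben62} and
\citep[Theorem~1.17]{Imm99}. So we can define the largest $s$ with
$2^{s^2}\le N$. We can also quantify over $s\times s$ tables with entries from a
fixed alphabet, by storing a table in the bits of a constant number of
variables. Note that $s\ge t+|w|+2$.

Call a table an \emph{existential phase} if its rows are configurations, every
nonhalting existential row before the last is followed by one of its
successors, and every other row before the last is repeated. Define universal
phases dually. Both notions are first-order. The sentence $\sigma$ quantifies
$k+2$ tables, in turn existentially over existential phases and universally
over universal phases. The first table is restricted to start with the initial
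configuration for $w$, and each further table to start with the last row of its
predecessor. Finally, $\sigma$ requires that the last row of the last table is
accepting.
\end{proof}

\begin{theorem}\label{thm:complexity}
For every $h\ge0$, deciding the sentences of height at most $h$ is
$\mathcal A_h$-complete under polynomial time reductions. Deciding all
sentences of $\PAS$ is \Tower-complete. Both lower bounds need only stars of
arity three.
\end{theorem}
\begin{proof}
\emph{Upper bounds.}
Consider a sentence of length $n$ and height at most $h$. By
Theorem~\ref{thm:upper}, all its subformulas define $\tau$-simple sets for
$\tau:=\exp_{h+2}(cn)$. An alternating machine evaluates the sentence from the
root downward.
\begin{itemize}
\item At a negation, it exchanges the roles of existential and universal moves
  and of acceptance and rejection. It treats $\forall$ as $\neg\exists\neg$.
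\item At a binary connective, it guesses truth values of the two arguments that
  make the formula true, and verifies a universally chosen one.
\item At an existential quantifier, it guesses a witness within the bound of
  Lemma~\ref{lem:proj}.
\item At $\bar x\in\set{\bar y}{\varphi}^*$, it guesses a sum
  $\sum_i\lambda_iv_i$ within the bounds of Lemma~\ref{lem:star}(d), checks
  that it equals $\bar x$, and verifies $\varphi(v_i)$ for a universally
  chosen~$i$.
\end{itemize}
Each operator adds to the bit length of the current values at most a polynomial
in $n$ and $\tau$. So the machine runs in time polynomial in $\tau$, which is
$\exp_{h+2}(O(n))$, with $O(n)$ alternations. Since $h\le n$, the full logic is
in \Tower.

\emph{Lower bounds.}
Take a machine for a problem in $\mathcal A_h$ and an input $w$. Choose
$k\ge|w|+2$, polynomial in $|w|$, such that the machine uses at most
$t:=\exp_{h+2}(k)$ steps and $k$ alternations. By Lemmas~\ref{lem:iter}
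and~\ref{lem:FR}(b), formulas of height $h$ and length $O(k+h)$ define a number
\[
  N\ge\exp_{h+3}(k+2)\ge2^{t^4}\ge2^{(t+|w|+2)^2}
\]
and the multiplication on $[0,N]$. In the sentence of Lemma~\ref{lem:tm}, we
restrict the quantifiers to $[0,N]$ and replace $\times$ by its definition. The
result has height $h$ and is true iff $w$ is accepted. The construction takes
time polynomial in $k+h$. For a problem in \Tower, we use it with $h$ an
elementary function of $|w|$.
\end{proof}

\section{Expressions over Three Commuting Letters}\label{EXPR}

We now carry out the construction of~\S\ref{WORST} with expressions. There are
two obstacles. Only three coordinates are available. Moreover, projection is
not expressible, because whether a vector belongs to the value of an expression
depends only on the vectors below it. In~\S\ref{sub:prog}, we recover linearly
bounded projections by moving relations to other planes. In~\S\ref{sub:fo}, we
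code tuples by numbers of similar size, for which such projections suffice.

\subsection{Linearly Bounded Projections}\label{sub:prog}

For $R\subseteq\N^2$ and linearly independent $u,w\in\N^3$, let
$R\langle u,w\rangle:=\set{xu+yw}{(x,y)\in R}$.

\begin{definition}
A \emph{program} is a sequence of \emph{instructions} that define relations
$R_1,\dots,R_r\subseteq\N^2$ by
\[
  R_i:=\set{(x,y)}{(x,y,z)\in E_i\text{ for some }z\le2(x+y)}.
\]
Here $E_i$ is an expression over three letters that may also use the sets
$R_j\langle e_\alpha,e_\beta\rangle$, with $j<i$ and $\alpha\ne\beta$, as
leaves.
\end{definition}

\begin{lemma}\label{lem:compile}
From a program with $r$ instructions of size at most $s$, one can compute in
elementary time an expression of size $(O(s))^r$ over three letters that
denotes $R_r\langle u,w\rangle$, for some linearly independent $u,w\in\N^3$.
\end{lemma}
\begin{proof}
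If $u,w,g\in\N^3$ are linearly independent and $g\ge u$ componentwise, then
\begin{equation}\label{eq:move}
  R\langle g,w\rangle=\bigl(R\langle u,w\rangle+\{g-u\}^*\bigr)\cap\{g,w\}^*.
\end{equation}
Indeed, $xu+yw+k(g-u)=x'g+y'w$ holds iff $x=k=x'$ and $y=y'$. In the same way
we can replace $w$.

Let $f_1:=(2,1,1)$, $f_2:=(1,2,1)$, and $f_3:=(1,1,2)$. Suppose that
$\alpha\ne\beta$ and $\lambda\ge\max\{\norm{u},\norm{w}\}+3$. A plane contains
at most $16$ of the $64$ points of a translate of $[0,3]^3$. So there is a
$g\in u+[0,3]^3$ outside the planes spanned by $\{u,w\}$ and
$\{f_\alpha,f_\beta\}$. Likewise, there is a $g'\in w+[0,3]^3$ outside the
planes spanned by $\{g,w\}$, $\{g,f_\alpha\}$, and $\{f_\alpha,f_\beta\}$. Each
of the four replacements
\[
  (u,w)\to(g,w)\to(g,g')\to(\lambda f_\alpha,g')\to
  (\lambda f_\alpha,\lambda f_\beta)
\]
is then an instance of~\eqref{eq:move}. They turn an expression for
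$R\langle u,w\rangle$ into one for
$R\langle\lambda f_\alpha,\lambda f_\beta\rangle$ with $O(\lambda)$ more
symbols.

By induction on $i$, we construct an expression for $R_i\langle u,w\rangle$
with $\norm{u},\norm{w}\le5\cdot8^i$. Let $\lambda:=8^i$, and let
$\Phi:\N^3\to\N^3$ be the injective homomorphism with
$\Phi(e_\alpha)=\lambda f_\alpha$. We have
\[
  R_i\langle e_1+2e_3,e_2+2e_3\rangle=
  (E_i+\{e_3\}^*)\cap\{e_1+2e_3,e_2+2e_3\}^*.
\]
Apply $\Phi$ to both sides. On the left we get $R_i\langle u,w\rangle$ with
$\norm{u}=\norm{w}=5\lambda$. On the right, $\Phi$ commutes with union, sum,
and star, and it turns complement into complement within
$\{\lambda f_1,\lambda f_2,\lambda f_3\}^*$. A leaf
$R_j\langle e_\alpha,e_\beta\rangle$ becomes
$R_j\langle\lambda f_\alpha,\lambda f_\beta\rangle$, which we can express
because $\lambda\ge5\cdot8^j+3$. If the earlier expressions have size at most
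$S$, the new one has size $O(s)\cdot(S+8^i)$. The size bound follows.
\end{proof}

We describe programs by formulas. A set $U\subseteq\N$ is stored as
$U\times\{0\}$, and a number as a singleton. We say that these objects and the
relations $R_i$ are \emph{obtained} by the program. One instruction obtains a
sum, a star, or a Boolean combination of objects that have already been
obtained.

Name the three coordinates $x_1,x_2,x_3$, and let
$\{\alpha,\beta,\gamma\}=\{1,2,3\}$. The atom $R_j(x_\alpha,x_\beta)$ denotes
$R_j\langle e_\alpha,e_\beta\rangle+\{e_\gamma\}^*$, and unary atoms are treated
in the same way. The atom $x_\alpha+x_\beta=x_\gamma$ denotes
$\{e_\alpha+e_\gamma,e_\beta+e_\gamma\}^*$. Order, equality, and the successor
relation also have expressions of constant size. Consider a formula in three
variables, at most two of them free, in which every quantified variable has an
explicit bound that is at most twice the sum of the other two. Its relation is
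obtained with one instruction for each quantifier and a final one. All formulas
that we use to describe programs are of this kind, up to the names of the
variables.

\subsection{First-Order Logic on an Interval}\label{sub:fo}

For $B\ge2$ and $F\subseteq\N^2$, let $\mathfrak B(B,F)$ be the structure
$([0,B),<,+,F\cap[0,B)^2)$. Let $\psi$ be a relational first-order formula
whose variables are among $v_0,\dots,v_{k-1}$, where $k\ge3$. We define
\[
  \code(\psi):=\Bigl\{B^k+\sum_{i<k}v_iB^i\,:\,
  v\in[0,B)^k\text{ and }\mathfrak B(B,F)\models\psi(v)\Bigr\}.
\]
The leading digit ensures that any two codes differ by a factor of less than
two. Let $\rel{Dig}_i(c,r)$ say that $r=\lfloor c/B^i\rfloor\bmod B$.

\begin{lemma}\label{lem:fo}
If $B$ and $F$ have been obtained, then $B^i$ and $\rel{Dig}_i$, for $i\le k$,
and $\code(\psi)$ are obtained by further instructions that depend only on
$\psi$ and $k$ and can be computed in polynomial time.
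\end{lemma}
\begin{proof}
From a number $K$ we obtain $\{(1,K)\}^*=\set{(x,Kx)}{x\in\N}$ and the interval
$[0,K)$, which is the complement of $K+\N$. The number $B^{i+1}$ is the unique
$y$ with $\exists z\le y\,(z=B^i\wedge y=Bz)$. The relations
\begin{align*}
  \set{(q,c)}{q=\lfloor c/B^i\rfloor}&=\{(1,B^i)\}^*+\{0\}\times[0,B^i),\\
  \set{(r,q)}{r=q\bmod B}&=\set{(r,r)}{r<B}+\{(0,B)\}^*
\end{align*}
give $\rel{Dig}_i$ with a quantifier $\exists q\le c$. We also obtain
\[
  \rel{Eq}_{i,j}(c,c'):=
  \exists r\le c\,(\rel{Dig}_i(c,r)\wedge\rel{Dig}_j(c',r))
\]
and $\rel{Add}:=\{1+B^2,B+B^2\}^*\cap[0,B^3)$. The elements of $\rel{Add}$ are
the numbers $r+r'B+(r+r')B^2$ with $r+r'<B$.

We proceed by induction on $\psi$, and always restrict $c$ to
$C:=[B^k,2B^k)$. The codes of $F(v_i,v_j)$, of $v_i+v_j=v_l$, and of
$\exists v_i\,\psi'$ are defined, in this order, by
\begin{gather*}
  \exists r\le c\,\bigl(\rel{Dig}_i(c,r)\wedge
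    \exists r'\le c\,(\rel{Dig}_j(c,r')\wedge F(r,r'))\bigr),\\
  \exists c'\le c\,\bigl(c'\in\rel{Add}\wedge\rel{Eq}_{i,0}(c,c')\wedge
    \rel{Eq}_{j,1}(c,c')\wedge\rel{Eq}_{l,2}(c,c')\bigr),\\
  \exists c'\le2c\,\Bigl(c'\in\code(\psi')\wedge
    \bigwedge_{j<k,\ j\ne i}\rel{Eq}_{j,j}(c,c')\Bigr).
\end{gather*}
The bounds exclude no witnesses, since $c\ge B^k\ge B^3$. Order and equality
are treated like $F$. Disjunction is union, and negation is complement
within~$C$.
\end{proof}

\subsection{From One Fan to the Next}

\begin{lemma}\label{lem:step}
Let $F:=F_{o,A}$ with $o\ge1$ and $A\ge7$. A fixed sequence of instructions
obtains from $F$
\begin{enumerate}[(a)]
\item a number $B$ such that fixed formulas define $A^+$ and
  $\set{(x,y,xy)}{x,y\le A^+}$ in $\mathfrak B(B,F)$, and
\item the fan $F_{o',A^+}$, for some $o'\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The interval $I:=[o,o+A]$ is defined by $\exists m\le q\,(m=1\wedge F(m,q))$.
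The numbers above $I$ form the set $I':=(I+\N)\setminus I$. We successively
obtain
\begin{align*}
  F'(m,y)&:=\exists m'\le y\,(m'=m+1\wedge F(m',y)),\\
  \rel{Next}(x,y)&:=\exists m\le x\,(m\in I'\wedge F(m,x)\wedge F'(m,y)),\\
  \rel{Div}(q,x)&:=\exists y\le x+q\,(y=x+q\wedge\rel{Next}(x,y)),\\
  U(x)&:=x\in I'\wedge\forall q\le x\,(q\in I\rightarrow\rel{Div}(q,x)).
\end{align*}
The bounds exclude no witnesses, since $F(m,x)$ implies $m\le x$.
By~\eqref{eq:link}, for $q\in I$ the relation $\rel{Div}(q,x)$ holds iff $x=mq$
for some $m>o+A$. So $U$ consists of the common multiples of $I$ that exceed
$(o+A)^2$. We obtain its least element $L$ as $U\setminus(U+1+\N)$, and from it
$B:=L^3$ as in Lemma~\ref{lem:fo}. Every $a\in[1,A]$ divides an element of $I$.
Therefore $L\ge\Lambda_A$, and we also have $L>(A+1)(o+A)$.

We check that the formulas of Lemmas~\ref{lem:mult} and~\ref{lem:FR}(b) still
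work in $\mathfrak B(B,F)$, when existential variables are introduced for all
sums and products. The numbers $o$ and $A$ are defined correctly. Given these,
the definition of $M_A$ by~\eqref{eq:link} and~\eqref{eq:four} is existential,
so it accepts no wrong triple. It accepts $(a,y,ay)$ if all its witnesses are
less than $B$, and these are at most $2(y+A+1)(o+A)$. The definitions of
$\Lambda_A$, of the multiplication modulo $\Lambda_A$, and of $A^+$ need $M_A$
only for $y\le A\Lambda_A$. All other numbers that they need are at most
$A\Lambda_A$. It remains to note that
\[
  2(A\Lambda_A+A+1)(o+A)\le2(\Lambda_A+1)(A+1)(o+A)<2(L+1)L\le B.
\]

(b) By~(a), a fixed formula $\psi$ with some number $k\ge3$ of variables says in
$\mathfrak B(B,F)$ that $v_0\le A^+$ and $v_1=v_0^2$. Lemma~\ref{lem:fo} gives
$\code(\psi)$, the number $o':=B^k$, and the relations
$D_i:=\rel{Dig}_i+(0,o')$. The formula
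\[
  R(x,y):=\exists c\le2x\,(c\in\code(\psi)\wedge D_0(c,x)\wedge D_1(c,y))
\]
defines $\set{(o'+a,o'+a^2)}{0\le a\le A^+}$, because $c<2o'\le2x$. So
$\Pi:=e_1+R\langle e_2,e_3\rangle$ is the parabola $\Pi_{o',A^+}$. Let
$\Pi_0:=\Pi\cap\{e_1,2e_2,e_3\}^*$, $\Pi_1:=\Pi\setminus\Pi_0$, and
\[
  E:=(\Pi_0^*\cup\Pi_1^*)\setminus(\Pi^*+e_3+\{e_3\}^*).
\]
By Lemma~\ref{lem:fan}(ii), the projection of $E$ to the first two coordinates
is $F_{o',A^+}$. Since $(A^+)^2\le o'$, every $(m,x,z)\in\Pi^*$ satisfies
$z\le2x$. Hence the instruction with the expression $E$ obtains this fan.
\end{proof}

\begin{theorem}\label{thm:expr}
Emptiness and equivalence of expressions over $d$ commuting letters are
decidable in double exponential space for $d\le2$. They are \Tower-complete for
every $d\ge3$.
\end{theorem}
\begin{proof}
The two problems reduce to each other. For fixed $d$, an expression translates
into a $\PAS$ formula of linear length whose stars have arity $d$. For $d\le2$
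this formula has height $0$. So the upper bounds follow from
Theorem~\ref{thm:complexity}.

For the lower bound it suffices to consider $d=3$, since complements can be
taken within $\{e_1,e_2,e_3\}^*$. Take a deterministic machine for a problem in
\Tower, an input $w$, and its time bound $t$. The fan $F_{1,12}$ is a union of
$13$ stars, so one instruction obtains it. By~\eqref{eq:grow}, $j$ applications
of Lemma~\ref{lem:step}(b) give a fan $F=F_{o,A}$ with $A\ge4\exp_j(3)$. For a
suitable $j$ that is elementary in $|w|$, we have $A^+\ge2^{(t+|w|+2)^2}$.

Take $B$ from Lemma~\ref{lem:step}(a). We translate the sentence of
Lemma~\ref{lem:tm} for $N=A^+$ into a sentence $\psi$ about $\mathfrak B(B,F)$.
Then $\code(\psi)$ is nonempty iff $w$ is accepted. By Lemmas~\ref{lem:fo}
and~\ref{lem:compile}, we can compute in elementary time an expression that is
nonempty iff $\code(\psi)$ is. As \Tower{} is closed under complement, the claim
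follows.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item After $j$ steps, the number $B$ in this proof gives an expression of size
  $2^{O(j)}$ that denotes a single vector of norm at least $\exp_j(3)$. A
  nonempty expression without complement contains a vector whose norm is at
  most its size. So eliminating complements over three commuting letters
  requires a non-elementary increase in size.
\item Over noncommuting letters, the problem is non-elementary already without
  stars \citep{Sto74}. Over commuting letters, Theorem~\ref{thm:complexity}
  shows that it is elementary for every fixed nesting depth of stars.
\end{enumerate}
\end{remark}

\section{Conclusion}\label{CONCL}

We determined the automata size and the complexity of Presburger arithmetic
with stars. The known bounds for PA persist under arbitrary nesting of stars of
arity at most two, and every level of stars of higher arity adds one
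exponential. The same threshold separates elementary from non-elementary
complexity for commutative regular expressions with complement. Hence no
representation of semilinear sets in three dimensions, by automata or
otherwise, allows nested Boolean and rational operations to be evaluated and
tested for emptiness in elementary time.

Two finer questions remain. We have not determined the exact complexity of
expressions over two letters. For three letters, our lower bound on the least
vector is a tower whose height is logarithmic in the size of the expression,
while the height in the upper bound is linear.

\end{document}
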